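\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\dev{\mathbf{dev}}
\newcommand\clo{\mathrm{Cl}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title{Radiant affine $5$-manifolds without a total cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed radiant affine manifold is a suspension of a real projective manifold exactly when its radial flow has a total cross-section. Carri\`ere's question, whether such a cross-section always exists, has a positive answer in dimension three by Barbot and Choi and a negative one in dimension six by Fried. We show that the answer is negative in dimension five. The $5$-torus, and the product of any closed orientable surface of positive genus with the $3$-torus, carry open sets of radiant structures without a total cross-section. The same construction gives counterexamples in every higher dimension. Finally, we prove that five is the least possible dimension when the holonomy is diagonalizable over $\bR$.
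\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and history}
An affine $n$-manifold is \emph{radiant} if its holonomy group fixes a point, which we take as the origin of $\bR^n$. The vector field $\sum x_i\,\partial/\partial x_i$ then descends to the manifold and generates the \emph{radial flow}. The basic examples are the affine Hopf manifolds, the quotients of $\bR^n-\{0\}$ by a linear contraction. More generally, the cone over a closed real projective manifold can be closed up using a projective automorphism, and the result is called a \emph{generalized affine suspension}. A closed radiant manifold arises in this way if and only if its radial flow has a \emph{total cross-section}, that is, a closed transverse hypersurface meeting every orbit. (See Section 2.3 of \cite{Choi}.)

Carri\`ere \cite{Car} asked whether compact radiant affine $3$-manifolds always have a total cross-section. A positive answer in dimension $n$ reduces closed radiant $n$-manifolds to projective geometry in dimension $n-1$. For $n=3$ the answer is positive, by Barbot \cite{Barbot} and by Choi's memoir \cite{rdsv} with its appendix by Barbot and Choi. For $n=6$ there is a counterexample of Fried, reported in Section 2.3 of \cite{Choi}; we have not seen Fried's note. As far as we know, the dimensions four and five have remained undecided. This paper decides dimension five.

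Our construction has a point of contact with Choi's paper \cite{Choi}. There, an attracting fixed point of a holonomy element spreads a small neighborhood out to an entire Hopf or half-Hopf manifold, and the half-Hopf pieces are then cut off along totally geodesic walls. Families of such pieces occur among our building blocks. A family of half-Hopf manifolds forces the radial flow to turn in a definite homological direction, and we glue in two families whose directions conflict. In dimension four, with diagonal holonomy, one family propagates through the whole manifold and excludes the other. In dimension five there is room for a wall between them.

The general framework is not new. Affine manifolds with diagonal holonomy were studied by Smillie \cite{Smillie}. Their decomposition into \emph{bricks} belongs to Benoist's theory of nilpotent holonomy \cite{BenNil,BenTor}, which Leitner and Riestenberg \cite{LR} recently applied to projective $4$-tori. The description of a brick by a complete fan comes from toric geometry; for $\bR^n$-actions see Zung and Minh \cite{ZM}. We prove the parts of this framework that we use.

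\subsection{Main results}
Let $S_g$ denote the closed orientable surface of genus $g$, and $T^k$ the $k$-torus.

\begin{theorem}\label{thm:main1}
For every $g\geq 1$, the manifold $S_g\times T^3$ has a radiant affine structure with diagonal holonomy whose radial flow has four closed orbits with homology classes adding up to zero. This flow has no total cross-section. Moreover, every sufficiently close affine structure is radiant and has no total cross-section.
\end{theorem}

The case $g=1$ is the torus $T^5$. Two affine structures are called close if they have developing maps that are $C^1$-close on a large compact set.

Multiplying by a Hopf circle always creates a cross-section, so higher dimensions do not follow by taking such products. They do follow from the same construction.

\begin{theorem}\label{thm:main2}
For every $n\geq 5$ there is a closed radiant affine $n$-manifold with diagonal holonomy, no finite cover of which is a generalized affine suspension.
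\end{theorem}

\begin{theorem}\label{thm:main3}
Let $M$ be a connected closed radiant affine manifold of dimension at most four whose holonomy group is diagonalizable over $\bR$. Then the radial flow has a total cross-section.
\end{theorem}

\begin{corollary}
Closed radiant affine $n$-manifolds with real diagonal holonomy and without a total cross-section exist if and only if $n\geq5$.
\end{corollary}

We do not decide dimension four for arbitrary holonomy. It is now the only dimension in which Carri\`ere's question is open.

\subsection{Outline}
Section \ref{sec:prel} recalls Schwartzman's criterion and introduces fans and bricks. In Section \ref{sec:glue} we construct the examples and prove Theorems \ref{thm:main1} and \ref{thm:main2}. In Section \ref{sec:dec} we decompose an arbitrary closed radiant manifold with diagonal holonomy and prove Theorem \ref{thm:main3}. The appendix contains the proof of a standard lemma on bricks.

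\section{Preliminary}\label{sec:prel}

\subsection{Radial flows and cross-sections}
For a connected closed radiant manifold $M$, we write $\tilde M$ for the universal cover, $\Gamma$ for the deck group, $\dev:\tilde M\to\bR^n$ for the developing map, $h$ for the holonomy homomorphism, and $R$ for the radial vector field. The origin is not in the developing image \cite{FGH}, so $R$ has no zero.

\begin{theorem}[Schwartzman \cite{Sch}; see also \cite{Fried}]\label{thm:sch}
For a nowhere vanishing smooth vector field $R$ on a closed manifold, the following are equivalent\,{\rm :}
\begin{itemize}
\item[(i)] the flow of $R$ has a total cross-section\,{\rm ;}
\item[(ii)] some closed $1$-form $\alpha$ satisfies $\alpha(R)>0$ everywhere\,{\rm ;}
\item[(iii)] some closed $1$-form $\alpha$ satisfies $\int\alpha(R)\,d\mu>0$ for every ergodic invariant probability measure $\mu$.
\end{itemize}
\end{theorem}

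\begin{lemma}\label{lem:cover}
If a finite cover of $M$ has a total cross-section, then so does $M$.
\end{lemma}
\begin{proof}
Take a form as in (ii) on the cover and sum it over the sheets.
\end{proof}

\subsection{Fans and bricks}
For $t,x\in\bR^n$ put
\[ e^tx=(e^{t_1}x_1,\dots,e^{t_n}x_n),\qquad Z(x)=\{i\mid x_i=0\}. \]
Fix a linear subspace $\fg\subset\bR^n$. Let $\pi:\bR^n\to\bR^n/\fg$ be the projection, and let $u_1,\dots,u_n$ be the images of the standard basis vectors. For $\sigma\subset\{1,\dots,n\}$, the vectors $u_i$, $i\in\sigma$, are linearly independent if and only if the map $t\mapsto(t_i)_{i\notin\sigma}$ is injective on $\fg$.

\begin{definition}
A \emph{complete fan} is a family $\Sigma$ of subsets of $\{1,\dots,n\}$, closed under taking subsets, such that
\begin{itemize}
\item for each $\sigma\in\Sigma$ the vectors $u_i$, $i\in\sigma$, are linearly independent, and
\item the cones $C_\sigma=\{\sum_{i\in\sigma}c_iu_i\mid c_i>0\}$, $\sigma\in\Sigma$, partition $\bR^n/\fg$.
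\end{itemize}
Here $C_\emptyset=\{0\}$. The \emph{brick} of $\Sigma$ is
\[ B_\Sigma=\{x\in[0,\infty)^n\mid Z(x)\in\Sigma\}. \]
\end{definition}

An index need not occur in $\Sigma$; the corresponding coordinate is then positive on $B_\Sigma$. We abbreviate $\{i,j\}$ to $ij$.

\begin{lemma}\label{lem:brick}
Suppose that $\bR^n/\fg$ is a plane, equipped with an inner product, and let $\Sigma$ be a complete fan. There are affine functions $l_i(y)=\langle u_i,y\rangle+b_i$ with the following properties, where $l=(l_1,\dots,l_n)$.
\begin{itemize}
\item $\Delta=\{y\mid l_i(y)\geq0\text{ for all }i\}$ is a compact polygon, and the sets $Z(l(y))$, $y\in\Delta$, are exactly the members of $\Sigma$.
\item The map $\Delta\times\fg\to B_\Sigma$, $(y,t)\mapsto e^tl(y)$, is a homeomorphism.
\end{itemize}
In particular, $\fg$ acts freely and properly on $B_\Sigma$ with quotient $\Delta$.
\end{lemma}

The proof is in Appendix \ref{app}.

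\section{Gluing half-Hopf pieces}\label{sec:glue}

\subsection{Three fans}
Consider the plane vectors
\[ u_1=(-1,-1),\quad u_2=(-2,4),\quad u_3=(0,2),\quad u_4=(2,4),\quad u_5=(1,-1), \]
and let $\fg\subset\bR^5$ be the kernel of $t\mapsto\sum t_iu_i$. The four vectors
\begin{equation}\label{eqn:v}
\begin{aligned}
v_1&=(-7,1,1,-3,1), &\qquad v_2&=(1,-3,1,1,-7),\\
v_3&=(1,1,-3,1,1), &\qquad v_4&=(5,1,1,1,5)
\end{aligned}
\end{equation}
lie in $\fg$. The first three form a basis of $\fg$, and
\begin{equation}\label{eqn:sum}
v_1+v_2+v_3+v_4=0.
\end{equation}
Let $\Lambda\subset\fg$ be the lattice they generate, and let $T=\fg/\Lambda$, a $3$-torus.

The vectors $u_1,\dots,u_5$ go once around the origin clockwise. The determinant $\det(u_i,u_j)$ is negative for
\[ (i,j)=(1,2),\ (2,3),\ (3,4),\ (4,5),\ (5,1),\ (1,4),\ (2,5). \]
Hence the following lists are the maximal members of three complete fans:
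\[ \cP:\ 12,\,23,\,34,\,45,\,15;\qquad \cT_+:\ 14,\,45,\,15;\qquad \cT_-:\ 12,\,25,\,15. \]
The polygon of $\cP$ is a pentagon, and those of $\cT_\pm$ are triangles. Two coincidences make the gluing possible:
\begin{itemize}
\item the members containing $5$ are the same in $\cP$ and in $\cT_+$;
\item the members containing $1$ are the same in $\cP$ and in $\cT_-$.
\end{itemize}

\subsection{The pieces}
Fix $m\geq1$, and let
\[ V=\bR\times\bR^m\times\bR\times\bR\times\bR, \]
so that the coordinate $x_2$ of $x=(x_1,\dots,x_5)\in V$ is a vector. The notations $e^tx$ and $Z(x)$ keep their meaning. Theorem \ref{thm:main1} concerns $m=1$. Define
\begin{align*}
P_+&=\{x_3\geq0,\ x_5\geq0,\ Z(x)\in\cP\}, & K_+&=\{x_3>0,\ x_5\leq0,\ Z(x)\in\cT_+\},\\
P_-&=\{x_3\leq0,\ x_1\geq0,\ Z(x)\in\cP\}, & K_-&=\{x_3<0,\ x_1\leq0,\ Z(x)\in\cT_-\},
\end{align*}
and
\[ \Omega_\pm=P_\pm\cup K_\pm,\qquad \Omega_0=\{x_3\geq0,\ Z(x)\in\cP\}. \]
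For signs $\epsilon,\delta$, let
\[ W_{\epsilon\delta}=\{x_3=0,\ \epsilon x_1>0,\ \delta x_5>0,\ (x_2,x_4)\neq0\}. \]
This is a connected open subset of the hyperplane $x_3=0$.

\begin{lemma}\label{lem:pieces}
The sets $\Omega_+$ and $\Omega_0$ are connected open subsets of the half-space $x_3\geq0$, and $\Omega_-$ is a connected open subset of the half-space $x_3\leq 0$. Their boundaries as manifolds are
\[ \partial\Omega_+=W_{++}\cup W_{-+},\qquad \partial\Omega_-=W_{++}\cup W_{+-},\qquad \partial\Omega_0=\bigcup_{\epsilon,\delta}W_{\epsilon\delta}. \]
On each of the three sets, $\fg$ acts freely and properly with compact quotient.
\end{lemma}
\begin{proof}
We treat $\Omega_+$. For $\Omega_-$ exchange the roles of $x_5$ and $x_1$; the case of $\Omega_0$ is simpler.

Let $x\in\Omega_+$. All points $x'$ near $x$ satisfy $Z(x')\subset Z(x)$. So if $x_5\neq0$, a neighborhood of $x$ in the half-space lies in $P_+$ or in $K_+$. If $x_5=0$, then $Z(x)$ is one of $\{5\}$, $45$, $15$. These belong to both $\cP$ and $\cT_+$ and do not contain $3$. Hence $x\in P_+\cap K_+$, and a neighborhood of $x$ in $V$ lies in $P_+\cup K_+$. This proves openness. It also shows that $P_+$ and $K_+$ are the closed subsets of $\Omega_+$ given by $x_5\geq0$ and $x_5\leq 0$.

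The interior of $P_+$ is dense in $P_+$, and it is a convex open set with two subspaces of codimension at least two removed. Thus $P_+$ is connected. Any point of $K_+$ is joined within $K_+$ to $P_+\cap K_+$ by first making $x_1$ and $x_4$ nonzero and then moving $x_5$ to $0$. So $\Omega_+$ is connected. The members of $\cP$ containing $3$ are $\{3\}$, $23$ and $34$, which gives the formula for the boundary.

The map $x\mapsto(|x_1|,\dots,|x_5|)$ is a proper $\fg$-equivariant map from $P_+$ to $B_\cP$, and from $K_+$ to $B_{\cT_+}$. By Lemma \ref{lem:brick}, the action on each of the closed invariant sets $P_+$ and $K_+$ is free, proper and cocompact. The same then holds on their union.
\end{proof}

Let $D$ be the group of linear maps
\[ (x_1,x_2,x_3,x_4,x_5)\mapsto(\epsilon_1x_1,\,x_2,\,\epsilon_3x_3,\,\epsilon_4x_4,\,\epsilon_5x_5) \]
with $\epsilon_i=\pm1$ and $\epsilon_1\epsilon_3\epsilon_4\epsilon_5=1$. Its elements preserve orientation and commute with $\fg$. Let $s\in D$ change the signs of $x_1$ and $x_4$ only. It preserves $\Omega_0$, and it acts freely on $\Omega_0/\fg$ because $14\notin\cP$. Put
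\[ M_\pm=\Omega_\pm/\Lambda,\qquad M_0=\Omega_0/\langle\Lambda,s\rangle. \]
These are connected compact radiant affine manifolds on which $T$ acts freely. Each has two totally geodesic boundary components, and each such component is a copy of some $W_{\epsilon\delta}/\Lambda$.

\begin{rem}
Suppose that $m=1$. A component of $K_+$ is the product of a quadrant in the coordinates $(x_2,x_3)$ with a closed half-space minus the origin in the coordinates $(x_1,x_4,x_5)$. The element $v_1-v_4=(-12,0,0,-4,-4)$ of $\Lambda$ fixes the first factor and contracts the second. Thus each component of $K_+/\Lambda$ is a bundle over $T^2$ whose fibers are half-Hopf $3$-manifolds in the sense of \cite{Choi}. The same holds for $K_-$.
\end{rem}

\subsection{The closed manifold and its radial flow}\label{sub:closed}
The group $D$ acts transitively on the pairs consisting of a set $W_{\epsilon\delta}$ and one of its two sides: choose $\epsilon_1,\epsilon_5,\epsilon_3$ as required, and use $\epsilon_4$ to correct the determinant.

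Fix $g\geq1$. Arrange $M_+$, $M_-$ and $g-1$ copies of $M_0$ in a cycle. Glue a boundary component of each piece to one of the next piece by an element of $D$ that carries the inner side of the first to the outer side of the second. The two half-space charts at a glued point then combine to a chart in $V$.

We obtain a connected closed oriented affine manifold $M$ of dimension $m+4$. All transition maps are linear and diagonal, so $M$ is radiant with diagonal holonomy. The free actions of $T$ on the pieces combine to a free action on $M$.

\begin{proposition}\label{prop:orbits}
The radial flow of $M$ has four closed orbits whose classes add up to zero in $H_1(M;\mathbb Z)$. Consequently it has no total cross-section.
\end{proposition}
\begin{proof}
Choose a nonzero $\xi\in\bR^m$, and consider the points
\begin{align*}
p_1&=(0,\xi,1,0,-1)\in K_+, & p_2&=(-1,0,-1,1,0)\in K_-,\\
p_3&=(1,\xi,0,0,1)\in P_+, & p_4&=(0,\xi,1,1,0)\in P_+.
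\end{align*}
Their zero sets $\sigma_j=Z(p_j)$ are $14$, $25$, $34$ and $15$ respectively. By \eqref{eqn:v}, the $i$th coordinate of $v_j$ equals $1$ whenever $i\notin\sigma_j$. Hence
\[ e^{\tau v_j}p_j=e^\tau p_j\quad\text{for all }\tau\in\bR. \]
So the radial orbit through the image of $p_j$ closes up at time $1$, and it is an orbit of the circle subgroup of $T$ determined by $v_j$.

Since $M$ is connected, all orbit maps $T\to M$ are homotopic. They induce a single homomorphism $\iota:\Lambda\to H_1(M;\mathbb Z)$. Our four orbits have the classes $\iota(v_j)$, which add up to zero by \eqref{eqn:sum}. A closed form with $\alpha(R)>0$ would have a positive integral over each of them. Theorem \ref{thm:sch} completes the proof.
\end{proof}

\subsection{The topological type}

\begin{proposition}\label{prop:type}
If $m=1$, then $M$ is diffeomorphic to $S_g\times T^3$.
\end{proposition}
\begin{proof}
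The quotient $N=M/T$ is a connected closed surface. It is orientable because $M$ is. By Lemma \ref{lem:brick}, the coordinate hyperplanes cut $N$ into polygons, one for each orthant used. Each $P_\pm$ gives eight pentagons and each $K_\pm$ gives eight triangles. Each copy of $M_0$ gives $16/2=8$ pentagons.

Every side belongs to two polygons, and four corners meet at every vertex. A polygon with $r$ sides therefore contributes $1-r/2+r/4$ to the Euler characteristic. This is $-1/4$ for a pentagon and $1/4$ for a triangle. Hence $\chi(N)=-2(g-1)$, and $N\cong S_g$.

As $N$ is aspherical, the principal $T$-bundle $M\to N$ gives a central extension of $\pi_1(N)$ by $\Lambda$. Up to sign, its Euler class is the element of $\Lambda$ obtained by evaluating the surface relator on lifts of the standard generators. This element is a product of commutators. The holonomy group is abelian, so the element has trivial holonomy. But $v\in\Lambda$ has holonomy $e^v$. Thus the Euler class vanishes, and the bundle is trivial.
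\end{proof}

\subsection{Nearby structures}

\begin{proposition}\label{prop:open}
If $m=1$, then every affine structure on $M$ sufficiently close to the one above is radiant and has no total cross-section.
\end{proposition}
\begin{proof}
Let $h'$ be the holonomy of the nearby structure; it is close to $h$ on generators. The element
\[ v_1+4v_2=(-3,-11,5,1,-27) \]
of $\Lambda$ is central in $\pi_1(M)$, and its coordinates are distinct and nonzero. So its image under $h'$ has a unique fixed point and five distinct real eigenvalues. After a conjugation by an affine map close to the identity, the whole image of $h'$ is linear and diagonal. In particular the structure is radiant. Denote its coordinates by $x_i'$, its radial field by $R'$, and the diagonal entries of $h'$ by $h_i'$. Extend the homomorphisms $\log h_i'|\Lambda$ to linear forms $w_i'$ on $\fg$. The form $w'_i$ is close to $t\mapsto t_i$.

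Let $T_j\subset M$ be the $T$-orbit of $p_j$. Near $T_j$, the two coordinates $x_i$, $i\in\sigma_j$, vanish transversally and exactly on $T_j$, while the other three do not vanish. Hence the equations $x_i'=0$, $i\in\sigma_j$, define a torus $T_j'$ isotopic to $T_j$, to which $R'$ is tangent.

For $i\notin\sigma_j$, the closed form $d\log|x_i'|$ on $T_j'$ has the periods $w_i'$ and takes the value $1$ on $R'$. These three forms give a basis of $H^1(T_j';\bR)=\fg^*$. Let $v_j'\in\fg$ be the solution of the equations $w_i'(v_j')=1$, $i\notin\sigma_j$. It is close to $v_j$.

Suppose that $\alpha$ is a closed form on $M$ with $\alpha(R')>0$, and let $\eta\in\fg^*$ be the restriction of its class to the orbits of $T$. On $T_j'$ write
\[ \alpha=\sum_{i\notin\sigma_j}c_i\,d\log|x_i'|+df. \]
At a maximum point of $f$ we obtain
\[ 0<\alpha(R')=\sum_{i\notin\sigma_j}c_i=\eta(v_j'). \]
By \eqref{eqn:sum}, the origin is interior to the simplex with vertices $v_1,\dots,v_4$. It is therefore interior to the simplex with vertices $v_1',\dots,v_4'$. No linear form is positive on all four vertices of such a simplex. This contradiction and Theorem \ref{thm:sch} prove the claim.
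\end{proof}

\subsection{Proofs of Theorems \ref{thm:main1} and \ref{thm:main2}}
Theorem \ref{thm:main1} is the combination of Propositions \ref{prop:orbits}, \ref{prop:type} and \ref{prop:open}. For Theorem \ref{thm:main2}, take $m=n-4$ in Section \ref{sub:closed}. By Proposition \ref{prop:orbits} and Lemma \ref{lem:cover}, no finite cover of $M$ has a total cross-section, whereas every generalized affine suspension has one. \qed

\section{Diagonal holonomy and the decomposition}\label{sec:dec}

The symbols $\fg$, $\Lambda$ and $T$ will now be attached to an arbitrary manifold of the following kind.

\begin{hyp}\label{hyp}
$M$ is a connected closed radiant affine $n$-manifold whose holonomy group consists of diagonal matrices with positive entries.
\end{hyp}

The commuting vector fields $x_i\,\partial/\partial x_i$ descend to $M$ and are complete there. They generate an action $\phi$ of $\bR^n$ on $\tilde M$ that commutes with $\Gamma$ and satisfies $\dev\circ\phi_t=e^t\dev$. We call $Z(\dev(x))$ the \emph{type} of $x\in\tilde M$, and of its $\phi$-orbit. Let $\cS$ be the set of types that occur.

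\subsection{Stars and chambers}
The first lemma resembles the passage, used in \cite{Choi}, from an attracting fixed point to its whole basin.

\begin{lemma}\label{lem:star}
Let $x\in\tilde M$ have type $\sigma$. Let $U\subset\bR^n$ be the set of points whose $i$th coordinate has the same sign as that of $\dev(x)$ for every $i\notin\sigma$. Then $x$ has a $\phi$-invariant open neighborhood $U_x$ that $\dev$ maps diffeomorphically onto $U$.
\end{lemma}
\begin{proof}
Choose a product of open intervals $Q\subset U$ containing $\dev(x)$, so small that $\dev$ has a local inverse $f:Q\to\tilde M$ through $x$. For $y\in U$, the set of $t$ with $e^ty\in Q$ is a nonempty product of intervals. On this connected set, $t\mapsto\phi_{-t}f(e^ty)$ is continuous with values in the discrete set $\dev^{-1}(y)$. So it is constant. This extends $f$ to a smooth equivariant section of $\dev$ over $U$. Let $U_x$ be its image.
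\end{proof}

We call $U_x$ the \emph{star} of $x$; it depends only on the orbit of $x$. The open orbits are called \emph{chambers}. Each chamber develops diffeomorphically onto an open orthant. The star $U_x$ contains $2^{|\sigma|}$ chambers, and they are exactly the chambers having $x$ in their closures.

Two sections of $\dev$ over $U$ that agree at one point coincide. Hence the closure $\clo(O)$ of a chamber contains at most one orbit of each type. Let $\Sigma(O)$ be the set of types in $\clo(O)$. It is closed under taking subsets.

Define
\[ \Lambda=\{t\in\bR^n\mid\phi_t\in\Gamma\},\qquad \fg=\text{the linear span of }\Lambda. \]
Since $\Gamma$ acts properly, $\Lambda$ is discrete, and $\fg$ acts properly on $\tilde M$. As $\fg$ has no nontrivial compact subgroup, it also acts freely. The torus $T=\fg/\Lambda$ acts on $M$.

\begin{lemma}\label{lem:stab}
The stabilizer in $\Gamma$ of every $\phi$-orbit is $\{\phi_t\mid t\in\Lambda\}$.
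\end{lemma}
\begin{proof}
Let $\gamma$ preserve the orbit of $x$, and write $h(\gamma)=e^t$. Then $\gamma$ preserves $U_x$. Since $\dev$ is injective on $U_x$, the maps $\gamma$ and $\phi_t$ agree there. Both cover $e^t$ through $\dev$, so they agree on the connected manifold $\tilde M$. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:fan}
For every chamber $O$, the family $\Sigma(O)$ is a complete fan in $\bR^n/\fg$.
\end{proposition}
\begin{proof}
An element of $\fg$ supported on $\sigma\in\Sigma(O)$ fixes the points of type $\sigma$, and hence is zero. So the vectors $u_i$, $i\in\sigma$, are independent.

Fix $p\in O$. Suppose that $C_\sigma\cap C_\tau\neq\emptyset$ for $\sigma,\tau\in\Sigma(O)$. Then $\pi(a)=\pi(b)$ for nonnegative vectors $a,b$ with supports $\sigma,\tau$. By Lemma \ref{lem:star}, both $\phi_{-ra}p$ and $\phi_{-rb}p$ converge in $\tilde M$ as $r\to\infty$. They differ by the element $r(a-b)$ of $\fg$. Properness gives $a=b$, so $\sigma=\tau$.

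Finally, let $a\in\bR^n$ be arbitrary. As $M$ is compact, there are $\gamma_j\in\Gamma$ such that a subsequence of $\gamma_j\phi_{-ja}p$ converges to a point $x$. The star $U_x$ has finitely many chambers, so we may assume that $\gamma_jO$ is independent of $j$. After translating $x$ by a deck transformation, Lemma \ref{lem:stab} lets us assume that $\gamma_j=\phi_{\lambda_j}$ with $\lambda_j\in\Lambda$, and that $x\in\clo(O)$.

Let $\sigma$ be the type of $x$. The $i$th coordinate of $ja-\lambda_j$ is bounded for $i\notin\sigma$ and tends to $+\infty$ for $i\in\sigma$. Applying $\pi$ and dividing by $j$, we find that $\pi(a)$ lies in the closure of $C_\sigma$. This closure is the union of the cones $C_\tau$ with $\tau\subset\sigma$.
\end{proof}

In particular, $-\sum u_i$ is a nonnegative combination of the $u_i$. Therefore $\fg$ contains a vector $t^+$ all of whose coordinates are positive. Let $w_i\in\fg^*$ be the restriction of the $i$th coordinate function. All the $w_i$ are positive on $t^+$.

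\subsection{A criterion for a cross-section}

\begin{proposition}\label{prop:crit}
Suppose that there is a nonzero $\eta\in\fg^*$ which, for every $\sigma\in\cS$, is a nonnegative combination of the forms $w_i$ with $i\notin\sigma$. Then the radial flow has a total cross-section.
\end{proposition}
\begin{proof}
Write $\eta=\sum a_iw_i$. Let $\alpha$ be a closed form representing the class $\sum a_i\log h_i\in\mathrm{Hom}(\Gamma,\bR)$, where the $h_i$ are the diagonal entries of $h$. By averaging, we make $\alpha$ invariant under $T$. Its value on the vector field generated by $v\in\fg$ is then constant, and evaluation on $\Lambda$ shows that the constant is $\eta(v)$.

The images of finitely many stars cover $M$, so $\bR^n$ has finitely many orbits in $M$. An ergodic invariant probability measure of the radial flow is carried by one of them, say $F$, of type $\sigma$. Let $E$ be the space of vectors $(t_i)_{i\notin\sigma}$. By Lemma \ref{lem:stab}, logarithmic coordinates identify $F$ with $E/\Lambda$. The radial flow becomes the translation flow in the direction $(1,\dots,1)$.

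A nontrivial translation flow on the vector space $E/\fg$ has no finite invariant measure. Hence there is $v\in\fg$ with $w_i(v)=1$ for all $i\notin\sigma$. On $F$ the radial field is generated by $v$, so $\alpha(R)=\eta(v)$ there. This number is positive by the assumption on $\eta$. Now apply Theorem \ref{thm:sch}(iii).
\end{proof}

It is enough to check the assumption for the maximal members of $\cS$.

\subsection{Propagation of a half-Hopf piece in dimension four}
Suppose now that $n=4$ and $\dim\fg=2$. The forms $w_i$ lie in an open half-plane of $\fg^*$. Number the coordinates so that their directions occur in weakly increasing angular order. The next argument is related to Cooper and Goldman's analysis of spheres immersed in a non-Hausdorff leaf space \cite{CG}.

\begin{lemma}\label{lem:prop}
If the four directions are distinct, then $\cS$ does not contain both $34$ and $12$.
\end{lemma}
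\begin{proof}
We first list the possible fans. Given a chamber $O$, apply Lemma \ref{lem:brick} to $\Sigma(O)$ and put $\eta_O=\sum b_iw_i$. The expressions of $\eta_O$ as a combination of the $w_i$ are exactly the expressions $\sum l_i(y)w_i$, with $y$ in the plane. Thus a pair belongs to $\Sigma(O)$ if and only if $\eta_O$ lies in the open sector spanned by the two forms with the remaining indices.

At most two of the functions $l_i$ vanish at a point of $\Delta$. So $\eta_O$ is a nonnegative combination of the $w_i$, but not a nonnegative multiple of a single one. It therefore lies strictly between two consecutive forms. This leaves three kinds of chambers:
\[
\begin{array}{c|l|cccc}
\text{kind}&\text{pairs in }\Sigma(O)&L_1&L_2&L_3&L_4\\ \hline
\mathrm A&23,\ 24,\ 34&-&34&24&23\\
\mathrm B&13,\ 14,\ 23,\ 24&34&34&12&12\\
\mathrm C&12,\ 13,\ 23&23&13&12&-
\end{array}
\]
Here $L_i=\{j\neq i\mid ij\in\Sigma(O)\}$, and a dash means that $\{i\}\notin\Sigma(O)$.

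For $\{i\}\in\Sigma(O)$, let $r_iO$ be the chamber on the other side of the orbit of type $\{i\}$ in $\clo(O)$. If $ij\in\Sigma(O)$, the star of the orbit of type $ij$ in $\clo(O)$ contains both $O$ and $r_iO$. It follows that $O$ and $r_iO$ have the same set $L_i$, and that
\begin{equation}\label{eqn:comm}
r_ir_jO=r_jr_iO\quad\text{whenever } ij\in\Sigma(O).
\end{equation}
The table now gives three rules:
\begin{itemize}
\item $r_1$ takes kind B to kind B;
\item $r_2$ takes kinds A and B to kinds A or B;
\item $r_3$ and $r_4$ take kind A to kind A.
\end{itemize}

Let $\mathcal R(O)$ be the set of chambers reached from $O$ using only $r_3$ and $r_4$. Call $O$ \emph{good} if all members of $\mathcal R(O)$ are of kind A or B. By the third rule, chambers of kind A are good. The same rule shows that for good $O$ the members of $\mathcal R(O)$ are all of one kind.

Let $O$ be good. Then $r_3O$ and $r_4O$ are good by definition. Suppose that $j\in\{1,2\}$ and that $r_jO$ is defined. By the table, the pairs $j3$ and $j4$ belong to the fan of every member of $\mathcal R(O)$. So \eqref{eqn:comm} gives
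\[ \mathcal R(r_jO)=r_j\mathcal R(O). \]
By the first two rules, $r_jO$ is good.

Since $\tilde M$ is connected and covered by stars, any two chambers are joined by a sequence of the operations $r_i$. If $34\in\cS$, there is a chamber of kind A, and then every chamber is good. There is thus no chamber of kind C, and $12\notin\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By Lemma \ref{lem:cover} we may pass to a finite cover satisfying Hypothesis \ref{hyp}. Put $k=\dim\fg$ and $d=n-k$. We have $k\geq1$, since $t^+\in\fg$. As $n\leq4$, the following cases are exhaustive. In each we find a form $\eta$ as in Proposition \ref{prop:crit}.

\smallskip
(I) \emph{$d=0$ or $k=1$.} Take $\eta=w_1$. If $d=0$, then $\cS=\{\emptyset\}$. If $k=1$, then $\eta$ is a positive multiple of every $w_i$, and every $\sigma\in\cS$ omits some index.

\smallskip
(II) \emph{$d=1$.} Regard the $u_i$ as real numbers, so that $\sum u_iw_i=0$. Take
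\[ \eta=\sum|u_i|\,w_i=\sum(|u_i|\pm u_i)\,w_i. \]
It is nonzero because $\eta(t^+)>0$. The members of $\cS$ have at most one element. For $\sigma=\{j\}$, one choice of sign makes the $j$th coefficient zero and leaves the others nonnegative.

\smallskip
(III) \emph{$k=d=2$.} The maximal members of $\cS$ are pairs. For each of them, the two forms with the remaining indices are independent. They span a closed sector, which is an interval of directions in the half-plane $\{\eta\mid\eta(t^+)>0\}$.

Two such intervals can be disjoint only if they are spanned by $w_1,w_2$ and by $w_3,w_4$, with all four directions distinct. Lemma \ref{lem:prop} excludes this. A finite family of pairwise intersecting intervals has a common point. Take $\eta$ in that direction.
\end{proof}

\appendix

\section{The quotient of a brick}\label{app}

Lemma \ref{lem:brick} is the planar case of the usual description of the nonnegative part of a toric variety by its moment map; compare Section 4.2 of \cite{Fulton}.

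\begin{proof}[Proof of Lemma \ref{lem:brick}]
For $\{i\}\in\Sigma$ put $b_i=|u_i|$. Consecutive rays of $\Sigma$ make angles less than $\pi$. So the inequalities $l_i\geq0$ for these indices define a compact polygon $\Delta$ circumscribed about the unit circle. It has one side for each ray and one vertex for each pair in $\Sigma$. For the other indices, choose $b_i$ so large that $l_i>0$ on $\Delta$. This proves the first item.

As $y$ ranges over the plane, $l(y)$ ranges bijectively over $b+\fg^\perp$. For $x\in B_\Sigma$, consider the function
\[ f_x(t)=\sum_{i=1}^n\bigl(x_ie^{-t_i}+b_it_i\bigr),\qquad t\in\fg. \]
A point $t$ is critical if and only if $e^{-t}x-b\in\fg^\perp$. This means that $x=e^tl(y)$ for some $y$, which then necessarily lies in $\Delta$.

Let $\sigma=Z(x)$, and choose $y_0\in\Delta$ with $Z(l(y_0))=\sigma$. Since $b-l(y_0)\in\fg^\perp$, we have
\[ f_x(t)=\sum_{i\notin\sigma}\bigl(x_ie^{-t_i}+l_i(y_0)\,t_i\bigr). \]
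Each summand has positive second derivative in $t_i$ and tends to $+\infty$ as $|t_i|\to\infty$. Moreover, $t\mapsto(t_i)_{i\notin\sigma}$ is injective on $\fg$. Hence $f_x$ has exactly one critical point, and this point is nondegenerate. It depends continuously on $x$ by the implicit function theorem. So $(y,t)\mapsto e^tl(y)$ is a continuous bijection onto $B_\Sigma$ with a continuous inverse.
\end{proof}

\end{document}
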